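\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\title{On the Limiting Waveform of Cooperative Time Synchronization:
  A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\it\noindent The signal received in a dense wireless network, when all
nodes send the same odd pulse with Gaussian timing errors, is studied.
Hu and Servetto showed that this signal converges to a continuous odd
waveform that crosses zero exactly at the reference time. Here their
theorem is proved in three short steps, with no auxiliary lemmas. The
error densities of the nodes are averaged into a single density, and the
limit is written as one integral over half of the pulse. Every claimed
property can then be read from the integrand. No continuity of the pulse
is needed.
\end{abstract}

\begin{IEEEkeywords}
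Dense networks, law of large numbers, spatial averaging, time
synchronization, zero-crossings.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Time Synchronization by Spatial Averaging}

When timing information is relayed through a network, each hop adds
error. Hu and Servetto~\cite{HuS:06} proposed to avoid this by having all
nodes transmit an odd pulse at their own estimates of a common instant
$\tau_0$. A receiver hears the sum of the pulses and takes its
zero-crossing as a clock tick.

The method rests on their main result, \cite[Theorem~1]{HuS:06}. It says
that, as the number of nodes grows, the received signal tends to a
deterministic waveform that is continuous, is odd about $\tau_0$, and
passes from positive to negative at $\tau_0$. In the limit, all receivers
therefore see the same tick. A simpler proof of this result is the
subject of this paper.

\subsection{Earlier Approaches}

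\subsubsection{The Original Argument}

The proof in~\cite{HuS:06} takes the properties one at a time. The value
at $\tau_0$ comes from one application of the strong law of large
numbers. The signs on the two sides of $\tau_0$ come from two lemmas, in
which a compactness argument bounds the mean contribution of every node
away from zero before the strong law is applied again. These lemmas also
express the limit as a double integral, whose symmetry gives oddness.
Continuity is a third lemma, with the longest proof. It compares two
translates of the pulse, and so has to control both the modulus of
continuity of the pulse and the area contributed by each of its jumps.

We know of no different proof of the theorem. Later work on cooperative
synchronization takes up other questions, such as sample means of impulse
arrival times~\cite{HuS:06b} and performance limits for clock
estimation~\cite{XiongWSW:18}.

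\subsubsection{Related Ideas in Statistics}

A zero of a sum of shifted odd functions is an M-estimator of location.
Freedman and Diaconis~\cite{FreedmanD:82} showed, for identically
distributed samples, that such estimators can identify the center of a
symmetric unimodal density and can fail without unimodality; see also
Mizera~\cite{Mizera:94}. Treating non-identically distributed samples
through their average distribution is also a standard device, used for
example by Pensia, Jog and Loh~\cite{PensiaJL:19}. We borrow these ideas,
but use no result of these papers.

\subsection{Averaging and Folding}

We average over the nodes first, so that the network acts like a single
node whose timing error has a bell-shaped density $g$. We let the time
variable shift $g$ and keep the pulse fixed, so the jumps of the pulse
play no role. Finally we fold the negative half of the pulse onto the
positive half, as in the classical method of images~\cite{Feller:71}. The
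limit then depends on time only through the difference $g(x-u)-g(x+u)$,
which has all the properties in the theorem.

\subsection{Main Contributions and Organization of the Paper}

The tools are classical, and the contribution is the shorter argument
that they give when used in this order:
\begin{itemize}
\item A complete proof of \cite[Theorem~1]{HuS:06} from one formula,
  using only dominated convergence and one application of the strong law
  for bounded variables.
\item Two consequences, neither of which is needed for that proof: the
  companion result on propagation delay, \cite[Theorem~2]{HuS:06}, and
  the fact that the convergence in the main theorem is uniform in time.
\end{itemize}

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main}
states and proves the main theorem. Section~\ref{sec:delay} treats
propagation delay. Section~\ref{sec:conclusion} compares the two proofs.

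\section{System Model}
\label{sec:model}

All assumptions in this section are those of~\cite{HuS:06}.

\subsection{Clock Model}

The clock of node $i$ runs at a fixed rate
$\alpha_i\in[\alpha_{low},\alpha_{up}]\subset(0,\infty)$. The rates are
described by a probability density $f_\alpha$ on this interval: the
fraction of $\alpha_1,\dots,\alpha_N$ lying in any subinterval $I$ tends
to $\int_I f_\alpha$. A continuous function $h$ on
$[\alpha_{low},\alpha_{up}]$ is a uniform limit of step functions, so
\begin{equation} \label{eq:rates}
\frac1N\sum_{i=1}^N h(\alpha_i)\;\longrightarrow\;
\int h(s)f_\alpha(s)\,ds .
\end{equation}
The timing error of node $i$ is
$T_i\sim{\mathcal N}(0,\bar\sigma^2/\alpha_i^2)$ with $\bar\sigma>0$. Its
density is $\varphi_{\alpha_i}$, where
\[
\varphi_s(y)=\frac{s}{\bar\sigma\sqrt{2\pi}}\,
e^{-s^2y^2/(2\bar\sigma^2)} .
\]

\subsection{Pathloss Model}

The pathloss factors $K_i$ are identically distributed, with
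$0\le K_i\le1$ and $E(K_i)>0$. The variables $K_1,T_1,K_2,T_2,\dots$ are
independent.

\subsection{Signal Reception Model}

For some $\tau_{nz}>0$, the pulse is
\[
p(u)=\begin{cases}
q(u), & -\tau_{nz}<u<0,\\
-q(-u), & 0<u<\tau_{nz},\\
0, & \text{otherwise},
\end{cases}
\]
where $0<q\le1$ on $(-\tau_{nz},0)$. In~\cite{HuS:06}, $q$ is uniformly
continuous. Outside Theorem~\ref{theorem:uniform} we only use that it is
measurable. With $A_{max}>0$ the maximum transmit magnitude, the signal
at a given receiver is
\begin{equation} \label{eq:waveform}
A_N(t)=\frac1N\sum_{i=1}^N A_{max}K_i\,p(t-\tau_0-T_i).
\end{equation}

\section{Structural Properties of the Limiting Waveform}
\label{sec:main}

Define the mean amplitude and the average error density by
\[
c=A_{max}E(K_1)>0,\qquad g(y)=\int\varphi_s(y)f_\alpha(s)\,ds .
\]

\begin{theorem}[Hu and Servetto] \label{theorem:main}
For every $t$, $A_N(t)\to A_\infty(t)$ almost surely, where
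\begin{equation} \label{eq:limit}
A_\infty(\tau_0+x)=c\int_{-\tau_{nz}}^{0}q(u)\,
\big[g(x-u)-g(x+u)\big]\,du .
\end{equation}
The waveform $A_\infty$
\begin{itemize}
\item vanishes at $\tau_0$,
\item is positive for all $t<\tau_0$ and negative for all $t>\tau_0$,
\item is odd about $\tau_0$,
\item is continuous. \qquad $\bigtriangleup$
\end{itemize}
\end{theorem}

The statement in~\cite{HuS:06} claims the signs only near $\tau_0$,
although the lemmas there cover all $t\neq\tau_0$. It also lists a
uniform bound on the variances, which follows from
$\alpha_i\geq\alpha_{low}$.

We use the strong law in its most elementary form: if $X_1,X_2,\dots$ are
independent and $|X_i|\le C$ for all $i$, then
$\frac1N\sum_{i\le N}(X_i-EX_i)\to0$ almost surely.\footnote{Cantelli's
proof (see~\cite{Billingsley:95}): call this average $Z_N$. Expanding the
fourth power gives $E(Z_N^4)\le3(2C)^4/N^2$. Hence $\sum_N Z_N^4$ has
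finite mean, so it is almost surely finite and $Z_N\to0$.}

\subsection{Proof of Theorem~\ref{theorem:main}}
\label{sec:proof}

\emph{Step 1: the average density.} Each $\varphi_s(y)$ is a continuous,
strictly decreasing function of $|y|$, bounded by
$\varphi_{\alpha_{up}}(0)$. Hence so is their average $g$, continuity
following from dominated convergence. The densities
$g_N=\frac1N\sum_{i\le N}\varphi_{\alpha_i}$ obey the same bound, and
$g_N(y)\to g(y)$ by~(\ref{eq:rates}) with $h(s)=\varphi_s(y)$.

\emph{Step 2: the limit.} The variable $x-T_i$ has density
$u\mapsto\varphi_{\alpha_i}(x-u)$ and is independent of $K_i$. Since $p$
is integrable, dominated convergence gives
\begin{equation} \label{eq:mean}
E\,A_N(\tau_0+x)=c\int p(u)\,g_N(x-u)\,du
\;\longrightarrow\;c\int p(u)\,g(x-u)\,du .
\end{equation}
The terms of~(\ref{eq:waveform}) are independent and bounded by
$A_{max}$, so by the strong law $A_N(\tau_0+x)$ has the same limit almost
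surely. Substituting $-u$ for $u$ on $(0,\tau_{nz})$ turns this limit
into~(\ref{eq:limit}).

\emph{Step 3: the properties.} The bracket in~(\ref{eq:limit}) is bounded
and is continuous in $x$, so $A_\infty$ is continuous by dominated
convergence. The bracket is odd in $x$ because $g$ is even, so $A_\infty$
is odd about $\tau_0$ and vanishes there. If $x<0$ and $u<0$, then
$|x-u|<|x+u|$ and the bracket is positive. As $c>0$ and $q>0$, the
waveform is positive before $\tau_0$, and by oddness it is negative after
$\tau_0$. \qquad $\bigtriangleup$

\subsection{Non-Gaussian Timing Errors}

The Gaussian law enters only in Step~1. The theorem therefore holds
whenever the averaged error densities $g_N$ are uniformly bounded and
converge pointwise to a continuous, strictly decreasing function of
$|y|$.

A remark in~\cite{HuS:06} suggests that similar results hold for all
symmetric errors of finite variance. For the sign property, symmetry is
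not enough, even when the errors are very small. Take
$q(u)=1+u/\tau_{nz}$, and let $T_i=\pm a$ with equal probability, where
$0<a<\tau_{nz}/2$. For $|x|<a$ the limit is
$\frac c2\,[p(x-a)+p(x+a)]=cx/\tau_{nz}$, which crosses zero in the wrong
direction. This is the same kind of failure as in~\cite{FreedmanD:82}.

\subsection{Uniform Convergence}

Theorem~\ref{theorem:main}, like the proof in~\cite{HuS:06}, takes the
limit at each fixed time. A receiver that looks for a zero-crossing
examines a whole interval of times, so we record the following
supplement. It is proved in the appendix.

\begin{theorem} \label{theorem:uniform}
If $q$ is uniformly continuous, then
$\sup_t|A_N(t)-A_\infty(t)|\to0$ almost surely. \qquad $\bigtriangleup$
\end{theorem}

For $0<\epsilon<L$, Theorem~\ref{theorem:main} shows that $|A_\infty|$
has a positive minimum on $\epsilon\le|t-\tau_0|\le L$. So, almost
surely, $A_N$ has the sign of $A_\infty$ throughout that set for all
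large $N$. Every zero-crossing within $L$ of $\tau_0$ is then within
$\epsilon$ of $\tau_0$.

\section{The Limiting Waveform with Propagation Delay}
\label{sec:delay}

In the delay model of~\cite{HuS:06}, the pulse of node $i$ reaches an
interior receiver after a random delay $D_i\ge0$ and is attenuated by
$k(D_i)$, where $k:[0,\infty)\to[0,1]$ is continuous. To compensate, node
$i$ draws an independent copy $D_i'$ of the delay, transmits $D_i'$
earlier, and scales its pulse by $k(D_i')$. (In the notation
of~\cite{HuS:06}, $k=K\circ\delta^{-1}$, $D_i=D_{j,i}$, and $-D_i'$ is
node $i$'s draw of $D_{fix}$.) The received signal is
\[
\tilde A_N(t)=\frac1N\sum_{i=1}^N A_{max}\,k(D_i)\,k(D_i')\,
p(t-\tau_0-T_i+D_i'-D_i),
\]
where all the $D_i$, $D_i'$ and $T_i$ are independent, and all the $D_i$
and $D_i'$ have the same distribution.

\begin{theorem} \label{theorem:delay}
For every $t$, $\tilde A_N(t)$ converges almost surely to a deterministic
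limit $\tilde A_\infty(t)$. The waveform $\tilde A_\infty$ vanishes at
$\tau_0$, is odd about $\tau_0$, and is continuous.
\qquad $\bigtriangleup$
\end{theorem}

This is \cite[Theorem~2]{HuS:06} with continuity added. The appendix
derives it from~(\ref{eq:mean}) and the symmetry between the two delays,
which is also the symmetry used in~\cite{HuS:06}.

\section{Conclusions}
\label{sec:conclusion}

We close by noting what became of each part of the original proof.
\begin{itemize}
\item The three cases $t<\tau_0$, $t=\tau_0$ and $t>\tau_0$ are replaced
  by the single limit~(\ref{eq:mean}).
\item The compactness argument and the uniform bounds on the means in
  \cite[Lemmas~1 and~2]{HuS:06} are not needed, because the sign is
  determined after the limit is taken. The underlying inequality, which
  is justified there by appeal to the shape of the Gaussian, reduces to
  $|x-u|<|x+u|$.
\item The estimates of \cite[Lemma~3]{HuS:06} are not needed, because
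  in~(\ref{eq:limit}) the pulse does not move with $x$. The continuity
  hypothesis on $q$ goes away with them.
\end{itemize}

\appendix

{\bf Proof of Theorem~\ref{theorem:uniform}.} \hspace{0.5cm}
We follow the Glivenko--Cantelli argument~\cite{Billingsley:95}. Let
\[
F_N(y)=\frac1N\sum_{i=1}^N A_{max}K_i\,{\mathbf 1}\{T_i\le y\},
\qquad F(y)=c\int_{-\infty}^y g .
\]
Apply the strong law, and~(\ref{eq:rates}) with
$h(s)=\int_{-\infty}^y\varphi_s$. Almost surely, $F_N(y)\to F(y)$ for all
rational $y$ and for $y=\pm\infty$. Fix such an outcome. Since $F$ is
continuous, monotone and bounded, finitely many of these points divide
the line into intervals on each of which $F$ grows by at most $\epsilon$.
Since $F_N$ is monotone too, $\sup_y|F_N(y)-F(y)|\le2\epsilon$ for large
$N$. Thus $F_N(y)$, and with it the left limit $F_N(y-)$, tends to $F(y)$
uniformly.

Now consider, for a bounded function $r$, the claim that
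\[
\frac1N\sum_{i=1}^N A_{max}K_i\,r(x-T_i)\;\longrightarrow\;
c\int r(u)\,g(x-u)\,du\qquad\text{uniformly in }x .
\]
It holds when $r$ is the indicator of an interval or of a point, since
the two sides are then corresponding increments of $F_N$ and $F$. By
linearity it holds for step functions. It passes to uniform limits,
because changing $r$ by at most $\epsilon$ changes each side by at most
$A_{max}\epsilon$. As $q$ is uniformly continuous, $p$ is a uniform limit
of step functions, so the claim holds for $r=p$.
\qquad $\bigtriangleup$

\medskip
{\bf Proof of Theorem~\ref{theorem:delay}.} \hspace{0.5cm}
Let $\eta_N(x)$ and $\eta(x)$ be the two integrals in~(\ref{eq:mean}).
Then $|\eta_N|\le1$, and by Section~\ref{sec:proof}, $\eta_N\to\eta$
pointwise and $\eta$ is odd and continuous. Write $D=D_1$ and $D'=D_1'$.
Conditioning on the delays and using dominated convergence,
\begin{align*}
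E\,\tilde A_N(\tau_0+x)
&=A_{max}E\big[k(D)k(D')\,\eta_N(x+D'-D)\big]\\
&\longrightarrow A_{max}E\big[k(D)k(D')\,\eta(x+D'-D)\big].
\end{align*}
By the strong law, the last expression is the almost sure limit
$\tilde A_\infty(\tau_0+x)$. It is continuous by dominated convergence.
It is odd in $x$, hence zero at $x=0$, because
$\eta(-x+D'-D)=-\eta(x+D-D')$ and $(D,D')$ has the same distribution as
$(D',D)$. \qquad $\bigtriangleup$

\begin{thebibliography}{9}

\bibitem{HuS:06}
A.~Hu and S.~D. Servetto, ``On the scalability of cooperative time
synchronization in pulse-connected networks,'' \emph{IEEE Trans. Inform.
Theory}, vol.~52, no.~6, pp.~2725--2748, 2006. arXiv:cs/0503031.

\bibitem{HuS:06b}
A.~Hu and S.~D. Servetto, ``A scalable protocol for cooperative time
synchronization using spatial averaging,'' arXiv:cs/0611003, 2006.

\bibitem{XiongWSW:18}
Y.~Xiong, N.~Wu, Y.~Shen, and M.~Z. Win, ``Cooperative network
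synchronization: Asymptotic analysis,'' \emph{IEEE Trans. Signal
Process.}, vol.~66, no.~3, pp.~757--772, 2018.

\bibitem{FreedmanD:82}
D.~A. Freedman and P.~Diaconis, ``On inconsistent $M$-estimators,''
\emph{Ann. Statist.}, vol.~10, no.~2, pp.~454--461, 1982.

\bibitem{Mizera:94}
I.~Mizera, ``On consistent $M$-estimators: Tuning constants, unimodality
and breakdown,'' \emph{Kybernetika}, vol.~30, no.~3, pp.~289--300, 1994.

\bibitem{PensiaJL:19}
A.~Pensia, V.~Jog, and P.-L. Loh, ``Estimating location parameters in
entangled single-sample distributions,'' arXiv:1907.03087, 2019.

\bibitem{Feller:71}
W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, vol.~II, 2nd ed. Wiley, 1971.

\bibitem{Billingsley:95}
P.~Billingsley, \emph{Probability and Measure}, 3rd ed. Wiley, 1995.

\end{thebibliography}

\end{document}
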